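\documentclass[11pt, twoside, leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint,enumerate}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathscr Q}
\newcommand{\aW}{\dot a^{s,\tau}_{p,q}(W)}
\newcommand{\AW}{\dot A^{s,\tau}_{p,q}(W)}
\newcommand{\CZO}{\operatorname{CZO}}
\newcommand{\lff}[1]{\lfloor\!\lfloor #1\rfloor\!\rfloor}

\begin{document}

\title{\bf\Large Matrix-Weighted Besov-Type and Triebel--Lizorkin-Type Spaces:
The Exact Range of the $T(1)$ Theorem and of Almost Diagonal Operators
\footnotetext{2020 {\it Mathematics Subject Classification}.
Primary 42B20; Secondary 46E35, 47A56, 42B35.\endgraf
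{\it Key words and phrases.} matrix weight, $A_p$-dimension,
almost diagonal operator, Calder\'on--Zygmund operator, $T(1)$ theorem.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{12cm}
{\small {\bf Abstract}\quad
Let $\AW$ be a Besov-type or Triebel--Lizorkin-type space with a matrix
$A_p$ weight. For all $s,\tau,p,q$ and for each individual weight $W$, we
determine exactly which kernel smoothness and which vanishing conditions make
every weakly bounded Calder\'on--Zygmund operator bounded on $\AW$.
The smoothness condition is that two explicit points lie in the interior of the
Newton polygon of the kernel estimates. This weakens the hypotheses of the $T(1)$
theorem of Bu, Hyt\"onen, Yang, and Yuan and shows that the new hypotheses are
necessary, endpoints included. We also find the exact range of exponents
for almost diagonal operators, which is in general larger than the known one.}
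\end{minipage}
\end{center}

\section{Introduction}

The $T(1)$ theorem of David and Journ\'e \cite{dj} has counterparts on many
spaces of smooth functions. Lemari\'e \cite{le} treated Besov spaces of small
positive smoothness, with kernel regularity in one variable only. Han and Hofmann
\cite{hh} allowed weaker regularity conditions. Frazier, Torres, and Weiss
\cite{ftw,tor} covered the full scale $\dot F^s_{p,q}$ by means of the
decompositions of Frazier and Jawerth \cite{fj}. Matrix weights entered this
theory with the work of Roudenko and Frazier; see \cite{ro,fr}.

Bu, Hyt\"onen, Yang, and Yuan \cite{b1,b2,b3} developed the theory of the spaces
$\AW$, where $\tau$ is a Morrey index and $W$ is a matrix $A_p$ weight.
Their $T(1)$ theorem \cite[Theorem 6.18]{b3} improves on \cite{ftw,tor} even
without weights. Later work has extended this theory to matrix $A_{p,\infty}$
weights \cite{b4}, to general growth functions \cite{yyz}, and to operator weights
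\cite{hlyy}. These theorems give sufficient conditions. To our knowledge, the
exact range of admissible kernel and cancellation conditions has not been
determined. The same is true of the underlying almost diagonal estimates, which
are shown in \cite{b2} to be sharp for part of the parameters. For example, the
case of $\dot f^s_{p,q}$ with $q<\min\{1,p\}$ is left open there.

In this article, we settle both questions for every $W\in A_p$. We attach to
$\AW$ two points $Z_1=(s_1,s_1')$ and $Z_2=(s_2,s_2')$ of the plane; see
\eqref{Z}. They depend on $W$ only through its critical $A_p$-dimension.
To a list of mixed H\"older conditions on the kernel we attach a polygon
$\mathscr N$. Consider the weakly bounded operators with such a kernel that
satisfy $T(y^\gamma)=0$ for $|\gamma|\le G$ and $T^*(x^\gamma)=0$ for
$|\gamma|\le H$. Our main result, Theorem \ref{main}, says that all of them
are bounded on $\AW$ if and only if
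$$
Z_1,Z_2\in\operatorname{int}\mathscr N,\qquad G+1>s_2,\qquad H+1>s_1'.
$$

Sufficiency rests on a separate treatment of the scales below and above the
cube on which the Morrey norm is tested. The two ranges produce the two points.
In effect, \cite{b2,b3} work with the single point $(s_2,s_1')$, which
dominates both. For necessity, we transplant unweighted examples to a Lebesgue
point of $W$, and we build further examples along chains of cubes on which the
reducing operators grow at the critical rate.

Some ingredients have earlier sources. Sorting pairs of cubes by their depths
below a common larger cube comes from the theory of dyadic shifts; see \cite{hy}.
Placing sparse examples at many independent scales is in the spirit of Christ and
Seeger \cite{cs}. The number $\kappa$ in \eqref{Z} also occurs as a threshold for
smoothness Morrey spaces to consist of regular distributions \cite{hms}.

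Our necessity statements concern classes of operators. We do not characterize the
boundedness of a single operator with $T(y^\gamma)\ne0$. For that question on
certain Besov spaces, see Meyer \cite{me}. For the necessity of vanishing moments
for operators that satisfy a whole scale of weighted estimates, see Chaffee, Hart,
and Oliveira \cite{cho}. Weights outside $A_p$ are not considered here.

The article is arranged as follows. Section \ref{s2} recalls the spaces and
defines $Z_1$ and $Z_2$. Section \ref{s3} gives the exact range for almost diagonal
operators. Section \ref{s4} contains the $T(1)$ theorem and compares it with
earlier results.

We close the introduction by fixing notation. The dyadic cubes of $\mathbb R^n$
form the family $\Q$, and those of edge length $2^{-j}$ form the generation $\Q_j$.
A cube $Q\in\Q$ has edge length $\ell(Q)=2^{-j_Q}$, lower left corner $x_Q$, and
$u$-th ancestor $Q^{(u)}$. We put $I_0:=[0,1)^n$,
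$g_Q:=|Q|^{-1/2}g((\cdot-x_Q)/\ell(Q))$, $g_j:=2^{jn}g(2^j\cdot)$, and
$\widetilde{\mathbf 1}_Q:=|Q|^{-1/2}\mathbf 1_Q$. The largest integer strictly
less than $a$ is $\lff a$, and $a_\pm:=\max\{\pm a,0\}$. We write
$\mathcal D:=C_{\rm c}^\infty$, and $\mathcal S_\infty$ consists of the Schwartz
functions all of whose moments vanish. Pairings are bilinear, and scalar operators
act on $\mathbb C^m$-valued objects componentwise.

\section{The Spaces and Their Critical Exponents}\label{s2}

Throughout, $s\in\mathbb R$, $\tau\in[0,\infty)$, $p\in(0,\infty)$,
$q\in(0,\infty]$, and $r:=\min\{1,p,q\}$.

A matrix weight is a locally integrable function $W$ whose values are almost
everywhere positive definite $m\times m$ matrices. It has the
\emph{$A_p$-dimension} $d$ if, for all cubes $Q$ and $i\in\mathbb Z_+$,
$$
\operatorname*{ess\,sup}_{y\in2^iQ}\fint_Q\|W^{\frac1p}(x)W^{-\frac1p}(y)\|^p\,dx
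\lesssim2^{id}\quad\text{when }p\le1,
$$
$$
\fint_Q\Big[\fint_{2^iQ}\|W^{\frac1p}(x)W^{-\frac1p}(y)\|^{p'}dy\Big]^{\frac p{p'}}dx
\lesssim2^{id}\quad\text{when }p>1.
$$
The case $i=0$ is the condition $W\in A_p$, which we always assume.
Such a weight has some $A_p$-dimension $d\in[0,n)$ by \cite{b1}. We let $d_W$ be
the infimum of these $d$. The \emph{reducing operators} $A_Q$ are positive definite
matrices with $|A_Qz|^p\sim\fint_Q|W^{1/p}z|^p$ for $z\in\mathbb C^m$.

For a sequence of functions $\{f_j\}$ and $P\in\Q$, let $\|\{f_j\}\|_P$ be the
norm of $\{f_j\}_{j\ge j_P}$ in $\ell^q(L^p(P))$ in the Besov case and in
$L^p(P;\ell^q)$ in the Triebel--Lizorkin case. Its $r$-th power is subadditive.
Fix real-valued $\varphi,\psi\in\mathcal S$ whose Fourier transforms are
supported in $\{\frac12\le|\xi|\le2\}$, do not vanish on
$\{\frac35\le|\xi|\le\frac53\}$, and satisfy
$\sum_j\overline{\widehat\varphi(2^j\xi)}\widehat\psi(2^j\xi)=1$ for $\xi\neq0$.
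For $f\in(\mathcal S_\infty')^m$ and $t=\{t_Q\}_{Q\in\Q}\subset\mathbb C^m$, set
\begin{align*}
\|f\|_{\AW}&:=\sup_{P\in\Q}|P|^{-\tau}
\big\|\{2^{js}|W^{\frac1p}(\varphi_j*f)|\}\big\|_P,\\
\|t\|_{\aW}&:=\sup_{P\in\Q}|P|^{-\tau}
\Big\|\Big\{2^{js}\Big|W^{\frac1p}\sum_{Q\in\Q_j}t_Q\widetilde{\mathbf 1}_Q\Big|\Big\}\Big\|_P .
\end{align*}
Here $(A,a)$ is $(B,b)$ or $(F,f)$. We omit $W$ in the scalar unweighted case,
omit $\tau$ when it is $0$, and write $\|f\|$ and $\|t\|$ for the two norms above.

The space is \emph{supercritical} if $\tau>\frac1p$ or $(\tau,q)=(\frac1p,\infty)$.
It is \emph{critical} if $a=f$, $\tau=\frac1p$, and $q<\infty$, and
\emph{subcritical} otherwise. In these three cases $J_\tau$ denotes, respectively,
$n$, $n/\min\{1,q\}$, and $J$, where $J:=n/\min\{1,p\}$ for $a=b$ and $J:=n/r$ for
$a=f$. We define
\begin{equation}\label{Z}
\begin{gathered}
\hat s:=s+n\Big(\tau-\frac1p\Big),\qquad
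\kappa:=n\Big(\frac1p-1\Big)_+(1-\tau p)_+,\\
Z_1:=(s_1,s_1'),\qquad s_1:=\max\{s,\hat s\},\qquad s_1':=J_\tau-n-s_1,\\
Z_2:=(s_2,s_2'),\qquad s_2:=\max\Big\{s,\hat s+\frac{d_W}p\Big\},\qquad s_2':=\kappa-s_1,
\end{gathered}
\end{equation}
and
$$\Phi(u,v):=\max_{i=1,2}(s_iu+s_i'v).$$
We have $s_1\le s_2$ and $s_2'\le s_1'$. Since $d_W<n$,
\begin{equation}\label{strict}
s_2>s_1\quad\Longrightarrow\quad d_W>0,\quad\tau>0,\quad s_2=\hat s+d_W/p.
\end{equation}

A matrix $B=\{B_{Q,R}\}_{Q,R\in\Q}$ is \emph{$(D,E,F)$-almost diagonal} if
$$
|B_{Q,R}|\lesssim\Big[1+\frac{|x_Q-x_R|}{\ell(Q)\vee\ell(R)}\Big]^{-D}
\begin{cases}[\ell(Q)/\ell(R)]^E&\text{if }\ell(Q)\le\ell(R),\\
[\ell(R)/\ell(Q)]^F&\text{if }\ell(R)<\ell(Q).\end{cases}
$$
Let $\theta\in\mathcal S_\infty$ be one of the real-valued Lemari\'e--Meyer wavelets.
The following known results will be used. Numbers in \cite{b3} refer to its
arXiv version.

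\begin{lemma}\label{known}
Let $W\in A_p$ have the $A_p$-dimension $d\in[0,n)$.
\begin{enumerate}[\rm(i)]
\item One has $\fint_Q\|W^{1/p}A_Q^{-1}\|^p\sim1$. Moreover,
$\fint_Q\|A_QW^{-1/p}\|^{p'}\lesssim1$ if $p>1$, and
$\|A_QW^{-1/p}\|\lesssim1$ almost everywhere on $Q$ if $p\le1$ {\rm\cite{fr,b1}}.
\item If $Q\subset S$, then $\|A_QA_S^{-1}\|\lesssim[\ell(S)/\ell(Q)]^{d/p}$.
If $\ell(Q)\sim\ell(S)\gtrsim\operatorname{dist}(Q,S)$, then
$\|A_QA_S^{-1}\|\lesssim1$ {\rm\cite[Lemma 2.6]{b3}}.
\item $\|t\|\sim\|\{|A_Qt_Q|\}\|_{\dot a^{s,\tau}_{p,q}}$ {\rm\cite[Lemma 5.4]{b3}}.
\item One has $\|\{\langle f,\varphi_Q\rangle\}\|\sim\|f\|$ and
$\|\sum t_Q\theta_Q\|\sim\|t\|$. If $\zeta\in\mathcal S_\infty$ and $y_Q\in Q$, then
$\|\sum t_Q\zeta_Q(\cdot+x_Q-y_Q)\|\lesssim\|t\|$
{\rm\cite[Theorem 3.29]{b1}, \cite[Theorems 3.17 and 4.3]{b3}}.
\item Let $\widetilde s:=\max\{s,\hat s+d/p\}$ and
$\widetilde J:=J_\tau+\widetilde s-s_1$. If $D>\widetilde J$,
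$E>\frac n2+\widetilde s$, and $F>\frac n2+s_1'$, then every $(D,E,F)$-almost
diagonal matrix is bounded on $\aW$, with norm controlled by the constant in its
defining estimate {\rm\cite{b2}, \cite[Lemmas 3.2 and 3.12]{b3}}.
\end{enumerate}
\end{lemma}

The next lemma is what allows us to treat each weight individually, whether or not
the infimum $d_W$ is attained.

\begin{lemma}\label{chain}
Suppose that $d_W>0$. If $u_1<u_2<\cdots$ are positive integers with bounded
differences, then
$$
\sup_{Q\in\Q}\sum_{k\ge1}\Big(2^{-u_kd_W/p}\big\|A_QA_{Q^{(u_k)}}^{-1}\big\|\Big)^2=\infty.
$$
\end{lemma}

\begin{proof}
The function $\omega(u):=2^{-ud_W/p}\sup_Q\|A_QA_{Q^{(u)}}^{-1}\|$ is finite and
submultiplicative. We claim that $\omega(u)\ge1$ for all $u\geq1$.
Otherwise, submultiplicativity gives
$\|A_QA_{Q^{(u)}}^{-1}\|\lesssim2^{ud/p}$ for some $d\in[0,d_W)$ and all $u$.
Every cube contains a dyadic cube of comparable size. Hence Lemma \ref{known}(ii)
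gives $\|A_QA_{2^iQ}^{-1}\|\lesssim2^{id/p}$ for all cubes. Now write
$$W^{\frac1p}(x)W^{-\frac1p}(y)
=[W^{\frac1p}(x)A_Q^{-1}][A_QA_{2^iQ}^{-1}][A_{2^iQ}W^{-\frac1p}(y)].$$
By Lemma \ref{known}(i), $W$ has the $A_p$-dimension $d<d_W$, a contradiction.

If $\sup_k\omega(u_k)=\infty$, single terms of the sum are already unbounded.
Otherwise $\omega\le C$ on $\mathbb Z_+$, because the differences of the $u_k$ are
bounded. Given $K$, choose $Q$ with
$2^{-u_Kd_W/p}\|A_QA_{Q^{(u_K)}}^{-1}\|\ge\frac12$. For $k\le K$ we have
$$\|A_QA_{Q^{(u_K)}}^{-1}\|\le C2^{(u_K-u_k)d_W/p}\|A_QA_{Q^{(u_k)}}^{-1}\|.$$
Thus each of the first $K$ terms is at least $(2C)^{-2}$.
\end{proof}

Both norms have the Fatou property: they are lower semicontinuous under
coordinatewise convergence and convergence in $(\mathcal S_\infty')^m$,
respectively. This gives a uniform boundedness principle.

\begin{lemma}\label{baire}
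Let $(X,X_0)$ be $\aW$ with its finitely supported sequences, or $\AW$ with
$(\mathcal S_\infty)^m$. Let $T_i$ be linear maps on $X_0$ such that each sequence
$\{T_if\}_i$ is bounded coordinatewise, respectively in $(\mathcal S_\infty')^m$.
If $T_c:=\sum c_iT_i$ is bounded from $X_0$ to $X$ for every $c\in\ell^1$, then the
$T_i$ are uniformly bounded.
\end{lemma}

\begin{proof}
The sets $\{c:\ \|T_cf\|\le N\|f\|\text{ for all }f\in X_0\}$, $N\in\mathbb N$,
cover $\ell^1$ and are closed by the Fatou property. By Baire's theorem, one of
them contains a ball. The quasi-triangle inequality then gives the claim.
\end{proof}

\section{Almost Diagonal Operators}\label{s3}

Let
$$J^*:=n+\Phi(1,1)=\max\{J_\tau,\ n+\kappa+s_2-s_1\}.$$

\begin{theorem}\label{AD}
Let $W\in A_p$ and $D,E,F\in\mathbb R$. All $(D,E,F)$-almost diagonal matrices are
bounded on $\aW$ if and only if
$$D>J^*,\qquad E>\frac n2+s_2,\qquad F>\frac n2+s_1'.$$
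\end{theorem}

We prove both halves in stronger forms, which are needed in Section \ref{s4}.

\subsection{Boundedness}

For $Q,R\in\Q$ and $a,b\in\mathbb R$, let $\rho:=\ell(Q)\vee\ell(R)+|x_Q-x_R|$ and
$$
M^{a,b}_{Q,R}:=\frac{|Q|^{1/2}|R|^{1/2}}{\rho^n}
\Big[\frac{\ell(Q)}\rho\Big]^a\Big[\frac{\ell(R)}\rho\Big]^b.
$$
This is the almost diagonal majorant with $(D,E,F)=(n+a+b,\frac n2+a,\frac n2+b)$.

\begin{proposition}\label{bdd}
If $|B_{Q,R}|\lesssim\min_{i=1,2}M^{s_i+\varepsilon,\,s_i'+\varepsilon}_{Q,R}$ for
some $\varepsilon>0$, then $B$ is bounded on $\aW$, and the series defining $Bt$
converge absolutely.
\end{proposition}

\begin{proof}
Let $\|t\|=1$. For $S\in\Q$ and $v\in\mathbb Z_+$, put
$$
\mu^v_S:=\sum_{R\subset3S,\ \ell(R)=2^{-v}\ell(S)}\frac{|R|^{1/2}}{|S|^{1/2}}|A_St_R|,
\qquad
\Gamma^v_i:=\sum_{S\in\Q_i}\|W^{\frac1p}A_S^{-1}\|\,\mu^v_S\widetilde{\mathbf 1}_S.
$$

\emph{Step 1.} We show that
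\begin{equation}\label{I}
\sup_P|P|^{-\tau}\|\{2^{is}\Gamma^v_i\}\|_P
\lesssim\|\mu^v\|_{\dot a^{s,\tau}_{p,q}}\lesssim2^{v(s_1'+\varepsilon/2)}.
\end{equation}
The first inequality is Lemma \ref{known}(iii) for the sequences
$\{\mu^v_SA_S^{-1}e_l\}_S$, where $e_1,\dots,e_m$ is the standard basis.
For the second, define a matrix $B_l$ supported on the pairs $(S,R)$ occurring in
$\mu^v_S$. Its entry has modulus $2^{-v(s_1'+\varepsilon/2)}(|R|/|S|)^{1/2}$, and
its argument is chosen so that the entry times the $l$-th coordinate of $A_St_R$
is nonnegative. Then
$$\mu^v_S\le2^{v(s_1'+\varepsilon/2)}\sum_{l=1}^m|A_S(B_lt)_S|.$$
For any $D$ and $E$, the $B_l$ are $(D,E,\frac n2+s_1'+\frac\varepsilon2)$-almost
diagonal, uniformly in $v$ and $t$. Parts (iii) and (v) of Lemma \ref{known} now
give \eqref{I}.

\emph{Step 2.} We show that
\begin{equation}\label{II}
|S|^{-1/2}\mu^v_S\lesssim2^{v(s_2'+\varepsilon/2)}\ell(S)^{\hat s}.
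\end{equation}
If $\tau>\frac1p$, then $s_2'=s_1'$, and \eqref{II} follows by testing the norm of
$\mu^v$ on $S$. Let $\tau\le\frac1p$, so that $s_1=s$, and put
$\lambda:=\sum_{R\in\Q_{j_S+v}}t_R\widetilde{\mathbf 1}_R$. The left side of
\eqref{II} is $3^n\fint_{3S}|A_S\lambda|$. Testing $\|t\|$ on the dyadic cubes that
make up $3S$ gives
$$\Big(\fint_{3S}|W^{\frac1p}\lambda|^p\Big)^{1/p}\lesssim\Lambda:=2^{-vs}\ell(S)^{\hat s}.$$
If $p>1$, then $\kappa=0$, and H\"older's inequality with Lemma \ref{known}(i),(ii)
gives \eqref{II}.

If $p\le1$, then $|A_S\lambda|\lesssim|W^{1/p}\lambda|$ almost everywhere on $3S$.
Since $A_S\lambda$ is constant on each $R$, testing $\|t\|$ on $R$ gives
$\sup_{3S}|A_S\lambda|\lesssim2^{vn(1/p-\tau)}\Lambda$. Therefore
$$
\fint_{3S}|A_S\lambda|\le\sup_{3S}|A_S\lambda|^{1-p}\fint_{3S}|A_S\lambda|^p
\lesssim2^{vn(1/p-\tau)(1-p)}\Lambda=2^{v\kappa}\Lambda,
$$
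which proves \eqref{II}.

\emph{Step 3.} Given $Q$ and $R$, let $S=Q^{(u)}$ be the smallest dyadic cube
containing $Q$ with $\ell(S)\ge\ell(R)$ and $R\subset3S$. Then $\ell(S)\sim\rho$.
Sorting the cubes $R$ according to $u$ and $v:=j_R-j_S$, we obtain
\begin{equation}\label{sort}
\sum_{Q\in\Q_j}\sum_R|B_{Q,R}|\,|W^{\frac1p}t_R|\,\widetilde{\mathbf 1}_Q
\lesssim\sum_{u,v\ge0}2^{-\Phi(u,v)-\varepsilon(u+v)}\Gamma^v_{j-u}.
\end{equation}
Fix $P\in\Q$ and consider $\|\{2^{js}\Gamma^v_{j-u}\}_j\|_P$. By \eqref{I}, the
indices $j\ge j_P+u$ contribute at most a constant times
$2^{us+v(s_1'+\varepsilon/2)}|P|^\tau$.

Each of the other $u$ indices has the form $j=j_P+u-k$ with $1\le k\le u$.
On $P$, the function $\Gamma^v_{j-u}$ then involves only $S=P^{(k)}$.
By \eqref{II} and Lemma \ref{known}(i),(ii),
\begin{align*}
\|2^{js}\Gamma^v_{j-u}\|_{L^p(P)}
&\lesssim2^{us}|P|^{1/p}\|A_PA_S^{-1}\|\,\ell(S)^{\hat s-s}2^{v(s_2'+\varepsilon/2)}\\
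&\lesssim2^{us}2^{k(\hat s-s+d_W/p+\varepsilon/2)}2^{v(s_2'+\varepsilon/2)}|P|^\tau\\
&\le2^{u(s_2+\varepsilon/2)+v(s_2'+\varepsilon/2)}|P|^\tau.
\end{align*}
Altogether,
$$\|\{2^{js}\Gamma^v_{j-u}\}_j\|_P\lesssim(1+u)^{1/r}2^{\Phi(u,v)+\varepsilon(u+v)/2}|P|^\tau.$$
Summing $r$-th powers over $u$ and $v$ in \eqref{sort} gives the norm estimate.
It also shows that the left side of \eqref{sort} is finite almost everywhere,
which gives absolute convergence.
\end{proof}

\subsection{Reduction to a Classical Space}

We associate with $\aW$ the scalar unweighted space
$$
Y:=\begin{cases}
\dot b^{s_1}_{\infty,\infty}&\text{in the supercritical case},\\
\dot b^s_{q,q}&\text{in the critical case, or if }a=f,\ \tau<\frac1p,\ q\le p,\\
\dot a^s_{p,q}&\text{otherwise}.
\end{cases}
$$
Thus $Y$ is either $\dot b^{s_1}_{p_0,q_0}$, or $\dot f^{s_1}_{p_0,q_0}$ with
$p_0<q_0$. In all cases
\begin{equation}\label{sigma}
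s_1+s_1'=\sigma_0:=n(1/p_0-1)_+.
\end{equation}
We describe a scalar sequence $t$ by its \emph{profile}
$$\nu_j:=\sum_{Q\in\Q_j}\ell(Q)^{-s_1-n/2}t_Q\mathbf 1_Q,\qquad j\in\mathbb Z.$$
Then $\|t\|_Y$ is the norm of $\{\nu_j\}$ in $\ell^{q_0}(L^{p_0})$ or
$L^{p_0}(\ell^{q_0})$. By Minkowski's inequality, it always dominates the
$\ell^{q_0}(L^{p_0})$ norm. For $I\in\Q$ and a dyadic cube $Q\subset I_0$, let
$Q^I:=x_I+\ell(I)Q$, and for a family $\mathscr F$ of such cubes let
$\mathscr F^I:=\{Q^I:Q\in\mathscr F\}$.

\begin{lemma}\label{transfer}
Let $\mathscr F$ be a finite family of dyadic subcubes of $I_0$, and let $B$ be a
matrix indexed by $\mathscr F\times\mathscr F$. Assume that, for every finite
$\mathscr I\subset\Q$ for which the families $\mathscr F^I$, $I\in\mathscr I$, are
pairwise disjoint, there is a matrix $B'$ such that
\begin{enumerate}[\rm(i)]
\item $B'_{Q^I,R^I}=B_{Q,R}$ for $Q,R\in\mathscr F$ and $I\in\mathscr I$;
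\item $\|B't\|\le C_0\|t\|$ for all finitely supported $t\in\aW$.
\end{enumerate}
Then $\|Bt\|_Y\le CC_0\|t\|_Y$ for scalar $t$ supported in $\mathscr F$, where $C$
does not depend on $\mathscr F$ or $B$.
\end{lemma}

\begin{proof}
Let $X:=\dot a^{s,\tau}_{p,q}$, and let $\mathscr I$ be as in the statement and
consist of subcubes of $I_0$. For $t$ supported in $\mathscr F$, let $t^I$ be the
sequence supported in $\mathscr F^I$ whose profile has on $Q^I$ the value that the
profile of $t$ has on $Q$. Put $t^*:=\sum_{I\in\mathscr I}t^I$.

\emph{Step 1: removing the weight.} Fix $z\ne0$ and a Lebesgue point $x_0$ of
$w:=|W^{1/p}z|^p$ with $0<w(x_0)<\infty$. Rescale the finite family
$\bigcup_I\mathscr F^I$ into a dyadic cube containing $x_0$. If this cube is small
enough, then $|A_Qz|^p\sim w(x_0)$ for every rescaled cube $Q$, with constants
depending only on $m$ and $p$. Apply the hypothesis to the rescaled $\mathscr I$
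and to scalar sequences multiplied by $z$. Using Lemma \ref{known}(iii) and scaling
back, we get a matrix $B''$ on $\bigcup_I\mathscr F^I$ that satisfies (i) and has
norm at most $CC_0$ on $X$.

\emph{Step 2: removing the interaction between copies.} Let $\epsilon_I$ be
independent random signs. Changing the single sign $\epsilon_I$ shows that, for
$Q\in\mathscr F^I$,
$$\mathbb E\Big|\Big(B''\sum_{I'}\epsilon_{I'}t^{I'}\Big)_Q\Big|^r
\ge\tfrac12|(B''t^I)_Q|^r=\tfrac12|(Bt)^*_Q|^r.$$
Since $r\le\min\{p,q\}$, Minkowski's inequality gives
$\|(\mathbb E|y|^r)^{1/r}\|_X^r\le\mathbb E\|y\|_X^r$ for random sequences $y$.
Consequently,
\begin{equation}\label{star}
\|(Bt)^*\|_X\lesssim C_0\|t^*\|_X.
\end{equation}

\emph{Step 3: choosing $\mathscr I$.} In the supercritical case, summing a
geometric series when $\tau>\frac1p$ gives
$\|t\|_X\sim\sup_j\|\nu_j\|_\infty=\|t\|_Y$, so we take $\mathscr I=\{I_0\}$.
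In the other cases $\tau\le\frac1p$. We find families $\mathscr I_K$ and numbers
$c_K$, independent of $t$, such that $c_K\|t^*\|_X\to\|t\|_Y$ as $K\to\infty$.
Together with \eqref{star}, this proves the lemma. Only cubes $P\subset I_0$ matter
for $\|t^*\|_X$. Below, $C_t$ denotes constants depending on $t$ and $\mathscr F$
but not on $K$.

Suppose that $\tau<\frac1p$ and $Y=\dot a^s_{p,q}$. Let $\mathscr I_K$ consist of
all subcubes of $I_0$ of generation $K$. A cube $P$ with $j_P\le K$ contributes
$|P|^{1/p-\tau}\|t\|_Y$ to the supremum defining $\|t^*\|_X$. A smaller cube
contributes at most $C_t2^{-Kn(1/p-\tau)}$. So $c_K=1$ works.

In the remaining cases $q<\infty$. Choose an integer $\Delta$ larger than all
generations in $\mathscr F$. Let $\mathscr I_K$ consist of all subcubes of $I_0$ of
generations $0,\Delta,\dots,(K-1)\Delta$, and let $c_K:=K^{-1/q}$.
If $a=b$ and $\tau=\frac1p$, then $P=I_0$ contributes $K\|t\|_Y^q$ to
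$\|t^*\|_X^q$, and any $P$ contributes at most $K\|t\|_Y^q+C_t$. This gives the claim.

If $a=f$ and $Y=\dot b^s_{q,q}$, let $\nu^*$ be the profile of $t^*$ and put
$$\xi_i:=\sum_{i\Delta\le j<(i+1)\Delta}|\nu_j^*|^q,\qquad0\le i<K.$$
These functions depend on disjoint blocks of binary digits. On $I_0$ they are
therefore independent, identically distributed, bounded by $C_t$, and of mean
$\|t\|_Y^q$. Those with $i\Delta\ge j_P$ have the same joint distribution on $P$.
Hence
$$
\int_{I_0}\Big(\sum_i\xi_i\Big)^{p/q}\le\|t^*\|_X^p
\le\int_{I_0}\Big(C_t+\sum_i\xi_i\Big)^{p/q}.
$$
The law of large numbers and bounded convergence give
$K^{-1/q}\|t^*\|_X\to\|t\|_Y$.
\end{proof}

\subsection{Sharpness}

For $S\in\Q$ and $u,v\in\mathbb Z_+$, let $L_S^{u,v}$ be the matrix whose entry at
$(Q,R)$ is $|Q|^{1/2}|R|^{1/2}|S|^{-1}$ if $Q^{(u)}=R^{(v)}=S$, and $0$ otherwise.

Fix a \emph{direction} $(\bar u,\bar v)\in[0,\infty)^2\setminus\{0\}$ and put
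$u_k:=\lfloor kM\bar u\rfloor$ and $v_k:=\lfloor kM\bar v\rfloor$. We take $M$ so
large that each of the sequences $u_k$, $v_k$, and $u_k-v_k$, $k\geq0$, either
vanishes identically or is monotone with steps of size at least $2$.

\begin{definition}
A \emph{link matrix} in the direction $(\bar u,\bar v)$ is a sum
$$\sum_{(S,k)\in\mathscr L}2^{-\Phi(u_k,v_k)}L_S^{u_k,v_k}$$
over a finite set $\mathscr L\subset\Q\times\mathbb N$. If $\bar u\bar v>0$, we
require that each $S$ occur in at most one pair of $\mathscr L$.
\end{definition}

\begin{proposition}\label{links}
For every $W\in A_p$ and every direction, the link matrices are not uniformly
bounded on the finitely supported sequences of $\aW$.
\end{proposition}

\begin{proof}
\emph{Case 1: $\Phi(\bar u,\bar v)=s_1\bar u+s_1'\bar v$.}
Disjoint copies of a link matrix add up to a link matrix, provided that we include
its cubes $S$ in $\mathscr F$. By Lemma \ref{transfer}, it suffices to find link
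matrices inside $I_0$ with arbitrarily large norm on $Y$.

Here $\Phi(u_k,v_k)\le s_1u_k+s_1'v_k+C$. By \eqref{sigma}, the term $(S,k)$
applied to a nonnegative profile $\nu$ produces, on $S$ and in generation
$j_S+u_k$, a profile that is at least
\begin{equation}\label{action}
c\,2^{-\sigma_0v_k}\fint_S\nu_{j_S+v_k}.
\end{equation}
All terms are nonnegative. Fix $K$ and $j\ge u_K+v_K$. We use one of two
constructions.

(A) Suppose that $q_0=\infty$ and that at least one of the following holds:
$p_0>1$; $\bar v=0$; $Y$ is a Besov space and $\bar u\ne\bar v$.
For each $k\le K$, use all pairs $(S,k)$ with $S\subset I_0$ and $j_S=j-u_k$.
This is a link matrix.

If $p_0>1$, take $\nu_{j-u_k+v_k}:=\mathbf 1_{I_0}$ for all $k\le K$.
If $p_0\le1$, the generations $j-u_k+v_k$ are distinct. We then let
$\nu_{j-u_k+v_k}$ equal $2^{v_kn/p_0}$ on one cube inside each $S$ of generation
$j-u_k$, and $0$ elsewhere. For $\bar v=0$ this is again $\mathbf 1_{I_0}$.
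In each case the input has norm $1$. By \eqref{action}, the output in generation
$j$ is at least $cK$ on $I_0$.

(B) In all other cases use, for each $k\le K$, all pairs $(S,k)$ with
$S\subset I_0$ and $j_S=j-v_k$. This is also a link matrix. The input will lie in
generation $j$, so the $k$-th output lies in generation $j-v_k+u_k$. These
generations are either all distinct or all equal.

If $p_0>1$, then $q_0<\infty$. Take $\nu_j:=\mathbf 1_{I_0}$. Each of the $K$
outputs is at least $c\mathbf 1_{I_0}$, so the norm of the matrix is at least
$cK^{\min\{1,1/q_0\}}$.

If $p_0\le1$, take $\nu_j:=\mathbf 1_R$ for a single cube $R\subset I_0$.
The $k$-th output is at least $c2^{-v_kn/p_0}$ on $R^{(v_k)}$. Suppose first that
$\bar v>0$ and that either $Y$ is a Triebel--Lizorkin space or $\bar u=\bar v$.
Integration over the disjoint sets $R^{(v_k)}\setminus R^{(v_{k-1})}$ shows that the
norm of the matrix is at least $cK^{1/p_0}$. Otherwise $q_0<\infty$ and the output
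generations are distinct, so the norm is at least $cK^{1/q_0}$.

\emph{Case 2: $\Phi(\bar u,\bar v)>s_1\bar u+s_1'\bar v$.}
Since $s_2'\le s_1'$, we have $\bar u>0$ and $s_2>s_1$. Thus \eqref{strict} applies,
and $\Phi(u_k,v_k)\le s_2u_k+s_2'v_k+C$. Fix $Q\in\Q$ and $K$, put
$S_k:=Q^{(u_k)}$, and let $B$ be the link matrix formed by the pairs $(S_k,k)$,
$1\le k\le K$. Choose $z_k$ with
$$|A_{S_k}z_k|=1,\qquad|A_Qz_k|=\|A_QA_{S_k}^{-1}\|.$$
Remove from $S_k$ the cube $S_{k-1}$ and all dyadic subcubes on which the average
of $|W^{1/p}z_k|^p$ exceeds four times its average on $S_k$. The remaining set
$\Omega_k$ has measure at least $|S_k|/2$. Every dyadic $R\subset S_k$ that meets
$\Omega_k$ satisfies $|A_Rz_k|\lesssim1$.

We now construct an input $t^k$. Write $S:=S_k$, $v:=v_k$, and
$\delta:=2^{-v}\ell(S)$. Let $v':=\lfloor\tau pv\rfloor$ if $p<1$ and
$\tau<\frac1p$, and let $v':=v$ otherwise. In each dyadic subcube of $S$ of edge
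length $2^{-v'}\ell(S)$ that meets $\Omega_k$, select one dyadic cube $R$ of edge
length $\delta$ that meets $\Omega_k$. Put $t^k_R:=|R|^{1/2}\lambda z_k$ on the
selected cubes and $t^k_R:=0$ elsewhere, where
$$
\lambda:=\begin{cases}\delta^s|S|^{\tau-1/p}&\text{if }p\ge1\text{ and }\tau<\frac1p,\\
\delta^{\hat s}&\text{otherwise}.\end{cases}
$$
Then $\|t^k\|\lesssim1$ by Lemma \ref{known}(iii). This is immediate if $p\ge1$ or
$\tau\ge\frac1p$. In the remaining case it holds because a dyadic cube of edge
length $2^i\delta$, $0\le i\le v$, contains at most
$\max\{1,2^{n(v'-v+i)}\}\le2^{n\tau pi}$ selected cubes. Moreover, in all three
cases,
\begin{equation}\label{mass}
\lambda\sum_{R\text{ selected}}\frac{|R|}{|S|}
\ge\tfrac12\,2^{n(v'-v)}\lambda\sim2^{vs_2'}\ell(S)^{\hat s}.
\end{equation}

Let $t:=\sum_{k\le K}\epsilon_kt^k$ with arbitrary signs. Suppose that $P\in\Q$
contains selected cubes of indices $k<k'$. Then $P$ meets both $S_{k'-1}$ and its
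complement, so $P\supset S_k$. Thus, apart from the largest one, the indices that
contribute to $P$ satisfy $S_k\subset P$. Since $\tau>0$, we have
$\sum_{S_k\subset P}|S_k|^{\tau r}\lesssim|P|^{\tau r}$. It follows that
$\|t\|\lesssim1$, independently of $Q$ and $K$.

The vector $(Bt^k)_Q$ is a positive multiple of $z_k$, and the multiple is at least
the one coming from the $k$-th term of $B$. By \eqref{mass} and \eqref{strict},
\begin{align*}
\ell(Q)^{-\hat s-n/2}|A_Q(Bt^k)_Q|
&\gtrsim2^{-\Phi(u_k,v_k)+u_k\hat s+v_ks_2'}\|A_QA_{S_k}^{-1}\|\\
&\gtrsim2^{-u_kd_W/p}\|A_QA_{S_k}^{-1}\|.
\end{align*}
Choose the signs so that $|A_Q(Bt)_Q|^2\ge\sum_k|A_Q(Bt^k)_Q|^2$. Testing on $Q$
gives $\|Bt\|\gtrsim\ell(Q)^{-\hat s-n/2}|A_Q(Bt)_Q|$. By Lemma \ref{chain}, this
can be made arbitrarily large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{AD}]
Under the stated inequalities, a $(D,E,F)$-almost diagonal matrix satisfies the
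hypothesis of Proposition \ref{bdd} for small $\varepsilon$.

Conversely, suppose that $E\le\frac n2+s_2$. The nonzero entries of a link matrix
in the direction $(1,0)$ occur for $Q\subset R$ and equal
$[\ell(Q)/\ell(R)]^{n/2+s_2}$. These matrices are thus uniformly $(D,E,F)$-almost
diagonal. If $F\le\frac n2+s_1'$, the same holds in the direction $(0,1)$.
If $D\le J^*$, use the direction $(1,1)$. The nonzero entries then have
$\ell(Q)=\ell(R)$ and are bounded by
$$\sum_{k:\ 2^{u_k}\gtrsim\rho/\ell(Q)}2^{-u_kJ^*}\lesssim[\rho/\ell(Q)]^{-D}.$$
In each case, Proposition \ref{links} and Lemma \ref{baire} produce an unbounded
$(D,E,F)$-almost diagonal matrix.
\end{proof}

\section{Calder\'on--Zygmund Operators}\label{s4}

\subsection{Kernel Conditions and the $T(1)$ Theorem}

For $a>0$, let $\mathsf D^af(x,x')$ stand for any of the quotients
$$\frac{\partial^\alpha f(x)-\partial^\alpha f(x')}{|x-x'|^{a-\lff a}},
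\qquad|\alpha|=\lff a,$$
and let $\mathsf D^0f(x,x'):=f(x)$. A kernel $\mathcal K$ has
\emph{smoothness $(a,b)$} if it is continuous off the diagonal, together with the
derivatives occurring below, and
$$
|\mathsf D^a_x\mathsf D^b_y\mathcal K|\lesssim|x-y|^{-n-a-b}
\quad\text{whenever }|x-x'|+|y-y'|<\tfrac12|x-y|.
$$
Smoothness $(0,0)$ is the usual size condition.

Let $\mathscr A\subset[0,\infty)^2$ be a finite set. Let $E$ and $F$ be the largest
first and second coordinates of its points. We assume that $\mathscr A$ contains
$(0,0)$, $(E,0)$, and $(0,F)$. Its \emph{Newton polygon} is
$$\mathscr N:=\operatorname{conv}(\mathscr A)-[0,\infty)^2.$$
By separation of convex sets, $Z_1,Z_2\in\operatorname{int}\mathscr N$ if and only if
\begin{equation}\label{support}
\Psi(u,v):=\max_{(a,b)\in\mathscr A}(au+bv)>\Phi(u,v)
\quad\text{for all }(u,v)\in[0,\infty)^2\setminus\{0\}.
\end{equation}

\begin{definition}
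Let $G,H\ge-1$ be integers with $G<E$ and $H<F$. A continuous linear operator
$T:\mathcal S\to\mathcal S'$ belongs to $\CZO(\mathscr A;G,H)$ if
\begin{enumerate}[\rm(i)]
\item $T$ is weakly bounded: for $f,g$ in any bounded subset of $\mathcal D$,
$$|\langle T[f(\tfrac{\cdot-x}\delta)],g(\tfrac{\cdot-x}\delta)\rangle|\lesssim\delta^n
\quad\text{for all }x\in\mathbb R^n,\ \delta>0;$$
\item its Schwartz kernel has smoothness $(a,b)$ for every $(a,b)\in\mathscr A$;
\item $T(y^\gamma)=0$ for $|\gamma|\le G$, and $T^*(x^\gamma)=0$ for $|\gamma|\le H$.
\end{enumerate}
\end{definition}

As in \cite{tor} and \cite[Definition 6.10]{b3}, $T(y^\gamma)=0$ means that
$\langle T(\chi(\cdot/j)y^\gamma),g\rangle\to0$ as $j\to\infty$. Here
$\chi\in\mathcal D$ equals $1$ near the origin, and $g$ is any function in
$\mathcal D$ whose moments vanish up to order $\lff E$. The restrictions $G<E$ and
$H<F$ are those needed for (iii) to make sense, and the value $-1$ imposes no
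condition.

The classes $\CZO^\sigma(E,F,G,H)$ of \cite[Definitions 6.11 and 6.17]{b3}, where
$\sigma\in\{0,1\}$ and without loss of generality $E,F\ge0$, correspond to
\begin{align*}
\mathscr A^0&:=\{(0,0),(E,0),(0,F)\}\cup\{(k,F-k):\ k\in\mathbb N,\ k<\min\{E,F\}\},\\
\mathscr A^1&:=\mathscr A^0\cup\{(E,F-E)\}\ \text{ if }F>E>0,
\qquad\mathscr A^1:=\mathscr A^0\ \text{ otherwise}.
\end{align*}
The only difference is that, for the pairs $(k,F-k)$, \cite{b3} uses derivatives of
order $k$ in $x$ in place of $\mathsf D_x^k$. By the mean value theorem,
$\CZO^\sigma(E,F,G,H)\subset\CZO(\mathscr A^\sigma;G,H)$.

We say that $T$ is \emph{bounded on} $\AW$ if some bounded operator on this space
agrees with $T$ on $(\mathcal S_\infty)^m$.

\begin{theorem}\label{main}
Let $s\in\mathbb R$, $\tau\in[0,\infty)$, $p\in(0,\infty)$, $q\in(0,\infty]$, and
$W\in A_p$. Every $T\in\CZO(\mathscr A;G,H)$ is bounded on $\AW$ if and only if
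\begin{equation}\label{cond}
Z_1,Z_2\in\operatorname{int}\mathscr N,\qquad G+1>s_2,\qquad H+1>s_1'.
\end{equation}
The same equivalence holds for the class $\CZO^\sigma(E,F,G,H)$, with
$\mathscr A=\mathscr A^\sigma$.
\end{theorem}

\subsection{Sufficiency}

Assume \eqref{cond}. The directions $(1,0)$ and $(0,1)$ in \eqref{support} give
$E>s_2$ and $F>s_1'$. Hence we can fix $\varepsilon>0$ such that
\begin{equation}\label{eps}
\begin{gathered}
Z_i+(\varepsilon,\varepsilon)\in\mathscr N\quad(i=1,2),\\
s_2+\varepsilon<\min\{E,G+1\},\qquad s_1'+\varepsilon<\min\{F,H+1\}.
\end{gathered}
\end{equation}
Fix an integer $L$ with $2L>E+F+1$, and let $\triangle$ denote the Laplacian.

\begin{lemma}\label{atoms}
Let $T\in\CZO(\mathscr A;G,H)$, and let $\mathcal B\subset\mathcal D$ be bounded.
Then, for $f,g\in\triangle^L\mathcal B$, $Q,R\in\Q$, and $i=1,2$,
$$|\langle Tf_R,g_Q\rangle|\lesssim M^{s_i+\varepsilon,\,s_i'+\varepsilon}_{Q,R}.$$
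\end{lemma}

\begin{proof}
First let $|x_Q-x_R|\ge C_1[\ell(Q)\vee\ell(R)]$, with $C_1$ large in terms of
$\mathcal B$, and let $(a,b)\in\mathscr A$. If $a>0$, write
$g=\sum_{|\alpha|=\lff a}\partial^\alpha g^\alpha$, where the $g^\alpha$ have mean
zero and lie in a bounded subset of $\mathcal D$. Integrate by parts in $x$ and
subtract the value at $x_Q$. If $b>0$, do the same with $f$ in the variable $y$.
Smoothness $(a,b)$ gives $|\langle Tf_R,g_Q\rangle|\lesssim M^{a,b}_{Q,R}$.
Taking geometric means, and using that $M^{a,b}$ decreases in $a$ and $b$, we get
this bound for all $(a,b)\in\mathscr N$. By \eqref{eps}, this proves the lemma in
the present case.

Now let $|x_Q-x_R|<C_1[\ell(Q)\vee\ell(R)]$. The hypotheses on $T$ are invariant
under dilations, and under transposition with the parameters interchanged. So we
may assume that $\delta:=\ell(Q)\le\ell(R)=1$. Let $\pi$ be the Taylor polynomial
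of $f_R$ of degree $G$ at $x_Q$, with $\pi=0$ if $G=-1$. Then $h:=f_R-\pi$ satisfies
$$|h(y)|\lesssim\min\{|y-x_Q|^{G+1},|y-x_Q|^G\}.$$
Let $\zeta:=\chi((\cdot-x_Q)/(C_2\delta))$ with $C_2$ large. Since $T\pi=0$,
$$
\langle Tf_R,g_Q\rangle=\langle T(\zeta h),g_Q\rangle
+\int[1-\zeta(y)]h(y)\int\mathcal K(x,y)g_Q(x)\,dx\,dy.
$$
The functions $\delta^{-G-1}(\zeta h)(x_Q+\delta\,\cdot)$ form a bounded subset of
$\mathcal D$. By weak boundedness, the first term is $O(\delta^{n/2+G+1})$.
By smoothness $(E,0)$ and the argument above, the inner integral in the second term
is $O(\delta^{n/2+E}|y-x_Q|^{-n-E})$. As $G<E$, the second term converges
absolutely, which also justifies the identity. It is at most a constant times
$$
\delta^{\frac n2+E}\Big(\int_\delta^1\varrho^{G-E}d\varrho+\int_1^\infty\varrho^{G-E-1}d\varrho\Big)
\lesssim\delta^{\frac n2+\min\{E,G+1\}}\Big(1+\log\frac1\delta\Big).
$$
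By \eqref{eps}, both terms are $O(\delta^{n/2+s_2+\varepsilon})$. This suffices,
because $M^{a,b}_{Q,R}\sim\delta^{n/2+a}$ here and $s_1\le s_2$.
\end{proof}

\begin{proof}[Proof of the sufficiency in Theorem \ref{main}]
Write $\psi=\triangle^L\psi^\flat$ with $\psi^\flat\in\mathcal S$, and apply to
$\psi^\flat$ a smooth partition of unity by integer translates. For any given $N$,
this yields
$$\psi=\sum_{k\in\mathbb Z^n}(1+|k|)^{-N}f^k(\cdot-k)\quad\text{in }\mathcal S,$$
where $f^k\in\triangle^L\mathcal B$ for a bounded set $\mathcal B\subset\mathcal D$.
Expand $\varphi$ in the same way. Translating $Q$ by $k'\ell(Q)$ and $R$ by
$k\ell(R)$ changes $\rho$ by at most the factor $1+|k|+|k'|$. For large $N$,
Lemma \ref{atoms} therefore shows that
$\widehat T:=\{\langle T\psi_R,\varphi_Q\rangle\}_{Q,R}$ satisfies the hypothesis of
Proposition \ref{bdd}. By Lemma \ref{known}(iv), the operator
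$$\widetilde Tf:=\sum_Q\big(\widehat T\{\langle f,\varphi_R\rangle\}_R\big)_Q\,\psi_Q$$
is bounded on $\AW$. It agrees with $T$ on $(\mathcal S_\infty)^m$, because
$f=\sum_R\langle f,\varphi_R\rangle\psi_R$ holds both in $\mathcal S_\infty$ and in
$\mathcal S_\infty'$; see \cite[Lemma 6.2]{b3}.
\end{proof}

\subsection{Necessity}

Fix $L_0>n+E+F+1$ and put
$$\|g\|_{(a)}:=\sup_x\,(1+|x|)^{L_0}\|g\|_{C^a(B(x,1))}.$$
For integer $a$, the $C^a$ norm is the supremum of all derivatives of order at most
$a$; otherwise it is the usual H\"older norm. A \emph{test operator} is a finite sum
$$Tf=\sum_S\langle f,(h^S)_S\rangle\,(g^S)_S$$
over distinct dyadic cubes $S$, where $g^S,h^S\in\mathcal S$ have these properties:
\begin{enumerate}[\rm(a)]
\item $\|g^S\|_{(a)}\|h^S\|_{(b)}\le1$ for all $(a,b)\in\mathscr A$;
\item the moments of $h^S$ vanish up to order $G$, and those of $g^S$ up to order $H$;
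\item at least one of $g^S$ and $h^S$ has mean zero.
\end{enumerate}

\begin{lemma}\label{test}
If $T_i$ are test operators and $c\in\ell^1$, then
$\sum c_iT_i\in\CZO(\mathscr A;G,H)$. If $\mathscr A=\mathscr A^\sigma$, this
operator also belongs to $\CZO^\sigma(E,F,G,H)$.
\end{lemma}

\begin{proof}
We first prove estimates that are uniform over test operators. Let
$w_S(x):=(1+|x-x_S|/\ell(S))^{-L_0}$. Considering separately $|x-x'|\le\ell(S)$ and
$|x-x'|>\ell(S)$, we find that
$$|\mathsf D^ag_S(x,x')|\lesssim\|g\|_{(a)}|S|^{-1/2}\ell(S)^{-a}[w_S(x)+w_S(x')].$$
Also, for $(a,b)\in\mathscr A$,
$$
\sum_{S\in\Q}\frac{w_S(x)w_S(y)}{\ell(S)^{n+a+b}}
\lesssim\sum_{j\in\mathbb Z}\frac{2^{j(n+a+b)}}{(1+2^j|x-y|)^{L_0}}
\lesssim|x-y|^{-n-a-b}.
$$
Together with (a), these bounds give smoothness $(a,b)$. They apply equally when
$\mathsf D^a_x$ or $\mathsf D^b_y$ is replaced by a derivative of order at most $a$
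or $b$, with the corresponding change in the power of $|x-y|$. This covers the
kernel conditions of \cite{b3}.

Let $f,f'\in\mathcal S$. Generation $j$ contributes $O(2^{jn}\|f\|_1\|f'\|_1)$ to
$\langle Tf,f'\rangle$. By (c), its contribution is also
$$O\big(2^{-j}[\|f\|_1\|\nabla f'\|_\infty+\|\nabla f\|_\infty\|f'\|_1]\big).$$
Using the first bound for $2^{-j}\ge\delta$ and the second for $2^{-j}<\delta$, we
get weak boundedness at scale $\delta$. With $\delta=1$, we get equicontinuity from
$\mathcal S$ to $\mathcal S'$.

All these estimates pass to $\sum c_iT_i$, and the required derivatives of the
kernel converge locally uniformly off the diagonal. By (b), each $T_i$ satisfies
the vanishing conditions. For fixed $g$, the quantities
$\langle T_i(\chi(\cdot/j)y^\gamma),g\rangle$ are bounded uniformly in $i$ and $j$,
by equicontinuity, smoothness $(E,0)$, and $G<E$. So the vanishing conditions for
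$T$ pass to the sum by dominated convergence, and the same holds for $T^*$.
\end{proof}

\begin{proof}[Proof of the necessity in Theorem \ref{main}]
Assume that every operator of the class is bounded on $\AW$. By Lemmas \ref{test}
and \ref{baire}, there is a constant $C$ such that
\begin{equation}\label{U}
\|Tf\|\le C\|f\|\quad\text{for all test operators $T$ and all }f\in(\mathcal S_\infty)^m.
\end{equation}

\emph{Preparations.} Let $\mathbf Y$ be the classical function space whose sequence
space is $Y$. We use its $\varphi$-transform characterization \cite{fj}.
Choose a real-valued $\phi\in\mathcal S$ with $\widehat\phi=1$ on the unit ball.
For $N\in\mathbb Z_+$, put $\eta:=\partial_1^N\phi$. Its moments vanish up to order
$N-1$. If $f\in\mathcal S$ and $\widehat f$ is supported in $\{|\xi|\le1/\ell(Q)\}$, then
\begin{equation}\label{sample}
\langle f,\eta_Q\rangle=(-1)^N|Q|^{1/2}\ell(Q)^N\partial_1^Nf(x_Q).
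\end{equation}

Consider a matrix $\{\langle f_R,g_Q\rangle\}_{Q,R}$ with fixed $f,g\in\mathcal S$.
If it is bounded on the finitely supported sequences of $\aW$, then it is bounded on
those of $Y$. Indeed, its entries are invariant under simultaneous dyadic dilations
and translations of the cubes, and any finite family of cubes can be moved into
$I_0$ by such a map. Hence Lemma \ref{transfer} applies to every finite submatrix,
with $B'$ the whole matrix.

Finally, fix a nonzero $\chi_0\in\mathcal S$ with Fourier support in the unit ball, and let
$$F_K(x):=\chi_0(x)\sum_{j=1}^Ke^{i8^jx_1}.$$
All $L^{p_0}$ norms of a lacunary series over a period, $0<p_0<\infty$, are
equivalent \cite[Chapter V, \S8]{zy}. So $\|F_K\|_{p_0}\sim K^{1/2}$ for
$p_0<\infty$, and $\|F_K\|_\infty\gtrsim K^{1/2}$. Let $f_K\in\mathcal S_\infty$
solve $\partial_1^Nf_K=F_K$. Each Littlewood--Paley piece meets at most one term of
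the sum, and $\widehat\varphi(e_1)\ne0$. Hence, for large $K$,
\begin{equation}\label{lac}
\|f_K\|_{\dot A^N_{p_0,\infty}}\lesssim1,\qquad
\|\partial_1^NF_K\|_{\dot B^{-N}_{p_0,q_0}}\gtrsim K^{1/q_0}.
\end{equation}

\emph{Step 1: $G+1>s_2$.} Suppose that $N:=G+1\le s_2$. All finite sums
$\sum_Q\langle\cdot,\eta_Q\rangle\theta_Q$ are test operators after multiplication
by one fixed constant.

First let $N\le s_1$. By \eqref{U} and Lemma \ref{known}(iv), the matrix
$\{\langle\psi_R,\eta_Q\rangle\}$ is bounded on the finitely supported sequences of
$\aW$, hence on those of $Y$. Expanding
$f=\sum\langle f,\varphi_R\rangle\psi_R$, we obtain
$$\|\{\langle f,\eta_Q\rangle\}\|_Y\lesssim\|f\|_{\mathbf Y}\quad\text{for }f\in\mathcal S_\infty.$$
Take $f=f_K$. By \eqref{sample}, the profile of the sequence on the left satisfies
$$\|\nu_j\|_{p_0}=2^{j(s_1-N)}[\|F_K\|_{p_0}+o(1)]\quad\text{as }j\to\infty.$$
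Its norm in $Y$ can be finite only if $s_1=N$ and $q_0=\infty$. In that case
\eqref{lac} gives $K^{1/2}\lesssim1$, a contradiction.

Now let $s_1<N\le s_2$, so that \eqref{strict} holds. Choose
$\zeta\in\mathcal S_\infty$ with Fourier support in the unit ball and
$\partial_1^N\zeta(0)\ne0$. Given $Q\in\Q$, let $S_u:=Q^{(u)}$, and choose $z_u$ with
$|A_{S_u}z_u|=1$ and $|A_Qz_u|=\|A_QA_{S_u}^{-1}\|$. For signs $\epsilon_u$, put
$$f:=\sum_{u=1}^K\epsilon_u\,\ell(S_u)^{\hat s}\,\zeta\Big(\frac{\cdot-x_Q}{\ell(S_u)}\Big)z_u.$$
Since $\sum_{S_u\subset P}|S_u|^{\tau r}\lesssim|P|^{\tau r}$, parts (iii) and (iv)
of Lemma \ref{known} give $\|f\|\lesssim1$. By \eqref{sample} and
$\hat s-N\ge-d_W/p$, a suitable choice of signs gives
$$
\|\langle f,\eta_Q\rangle\theta_Q\|^2
\sim\Big|\sum_{u=1}^K\epsilon_u2^{u(\hat s-N)}A_Qz_u\Big|^2
\ge\sum_{u=1}^K2^{-2ud_W/p}\|A_QA_{S_u}^{-1}\|^2.
$$
By Lemma \ref{chain}, this contradicts \eqref{U}.

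\emph{Step 2: $H+1>s_1'$.} Suppose that $N:=H+1\le s_1'$, that is,
$s_1+N\le\sigma_0$. Apply \eqref{U} to the finite sums
$\sum_R\langle\cdot,\theta_R\rangle\eta_R$. It follows that the matrix
$\{\langle\eta_R,\varphi_Q\rangle\}$ is bounded on the finitely supported sequences
of $\aW$, hence on those of $Y$. Thus
\begin{equation}\label{syn}
\Big\|\sum_Rt_R\eta_R\Big\|_{\mathbf Y}\lesssim\|t\|_Y
\end{equation}
for finitely supported $t$. By the Fatou property, this extends to summable $t$
supported in one generation.

Suppose that $p_0\le1$ and $\mathbf Y\ne\dot B^{s_1}_{p_0,\infty}$. For $j<0$ we have
$\varphi_j*\eta=\partial_1^N\varphi_j$. Choose a small ball $B_0$ on which
$|\partial_1^N\varphi|\ge c>0$ and whose dyadic dilates are disjoint. Since
$s_1+N+n\le n/p_0$, we have $2^{js_1}|\varphi_j*\eta|\ge c2^{jn/p_0}$ on $2^{-j}B_0$
for all $j<0$. Hence $\eta\notin\mathbf Y$, contrary to \eqref{syn}.

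For the other cases, let $\mu$ be a Schwartz function or the Dirac mass at the
origin. Define $t^j_R:=\mu(R)|R|^{-1/2}\ell(R)^{-N}$ for $R\in\Q_j$, and $t^j_R:=0$
otherwise, where $\mu(R)$ is the mass of $R$. Then
$$
\sum_Rt^j_R\eta_R=\partial_1^N\sum_{R\in\Q_j}\mu(R)\phi_j(\cdot-x_R)
\longrightarrow\partial_1^N\mu\quad\text{in }\mathcal S',
$$
and the profile of $t^j$ is $2^{j(s_1+N)}\sum_{R\in\Q_j}\mu(R)|R|^{-1}\mathbf 1_R$.

If $p_0\le1$ and $\mathbf Y=\dot B^{s_1}_{p_0,\infty}$, let $\mu$ be the Dirac mass.
If $p_0>1$ and $q_0>1$, let $\mu$ be a nonzero element of $\mathcal D$. In both cases,
$$\Big\|\frac1K\sum_{j=K+1}^{2K}t^j\Big\|_Y\lesssim K^{1/q_0-1}\to0.$$
By \eqref{syn} and the Fatou property, $\partial_1^N\mu=0$ in $\mathcal S_\infty'$,
which is false.

It remains to consider $q_0\le1<p_0$. Then $\mathbf Y$ is a Besov space,
$p_0<\infty$, and $s_1+N\le0$. Taking $\mu=F_K$, we get
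$$\|\partial_1^NF_K\|_{\mathbf Y}\lesssim\liminf_{j\to\infty}2^{j(s_1+N)}\|F_K\|_{p_0}.$$
This forces $s_1=-N$. Then \eqref{lac} gives $K^{1/q_0}\lesssim K^{1/2}$, again a
contradiction.

\emph{Step 3: $Z_1,Z_2\in\operatorname{int}\mathscr N$.} Suppose not. By
\eqref{support}, there is a direction with $\Psi(\bar u,\bar v)\le\Phi(\bar u,\bar v)$,
and hence $\Psi(u_k,v_k)\le\Phi(u_k,v_k)+C$. For a link matrix $B$ in this direction,
let
$$T_Bf:=\sum_{Q,R}B_{Q,R}\langle f,\theta_R\rangle\theta_Q.$$
We claim that all $T_B$ are test operators after multiplication by one fixed
constant. Put
$$\Theta^u:=\sum_{Q^{(u)}=I_0}|Q|^{1/2}\theta_Q\in\mathcal S_\infty,
\qquad\text{so that}\quad\|\Theta^u\|_{(a)}\lesssim2^{ua}.$$
The pair $(S,k)$ contributes
$2^{-\Phi(u_k,v_k)}\langle f,(\Theta^{v_k})_S\rangle(\Theta^{u_k})_S$ to $T_Bf$.
If $\bar u\bar v>0$, each $S$ occurs once, and (a) follows from
$au_k+bv_k\le\Psi(u_k,v_k)\le\Phi(u_k,v_k)+C$.

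If $\bar v=0$, then $E\le s_2$. The number $E$ is not an integer, since otherwise
$G+1\le E\le s_2$, contrary to Step 1. Collecting the terms with the same $S$, we
have $h^S=\theta$ and $g^S=\sum_k2^{-s_2u_k}\Theta^{u_k}$, summed over some finite
set of indices. For $|\alpha|\le\lfloor E\rfloor$, the derivatives
$\partial^\alpha$ of the terms decay geometrically. For $|\alpha|=\lfloor E\rfloor$,
the increment of $\partial^\alpha g^S$ over a distance $\delta\le2$ near $x$ is at
most a constant times
$$(1+|x|)^{-L_0}\sum_{u\ge0}2^{-u(E-\lfloor E\rfloor)}\min\{1,2^u\delta\}
\lesssim(1+|x|)^{-L_0}\delta^{E-\lfloor E\rfloor}.$$
Thus $\|g^S\|_{(E)}\lesssim1$, which gives (a). The case $\bar u=0$ is symmetric and
uses Step 2. This proves the claim.

Since $T_B(\sum t_R\theta_R)=\sum(Bt)_Q\theta_Q$, estimate \eqref{U} and Lemma
\ref{known}(iv) show that the link matrices are uniformly bounded. This contradicts
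Proposition \ref{links} and completes the proof of Theorem \ref{main}.
\end{proof}

\subsection{Comparison with Earlier Results}

Let $W$ have the $A_p$-dimension $d$, and let $\widetilde s$ and $\widetilde J$ be as
in Lemma \ref{known}(v). In \cite[Theorem 6.18]{b3}, boundedness of
$T\in\CZO^\sigma(E,F,G,H)$ is proved when
\begin{equation}\label{old}
\begin{gathered}
\sigma\ge\mathbf 1_{[0,\infty)}(\widetilde s),\qquad E>\widetilde s_+,\qquad
F>\widetilde J-n+\widetilde s_-,\\
G\ge\lfloor\widetilde s\rfloor_+,\qquad H\ge\lfloor\widetilde J-n-\widetilde s\rfloor.
\end{gathered}
\end{equation}

\begin{remark}
The conditions \eqref{old} imply \eqref{cond}. Indeed, the point
$\widetilde Z:=(\widetilde s,\widetilde J-n-\widetilde s)=(\widetilde s,s_1')$
dominates $Z_1$ and $Z_2$ coordinatewise. If $\widetilde s<0$, then $\widetilde Z$
is strictly dominated by $(0,F)$. If $\widetilde s\ge0$, then $\sigma=1$ and
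$\mathscr N$ contains $\{a\le E,\ b\le F,\ a+b\le F\}$, which has $\widetilde Z$ in
its interior. The conditions on $G$ and $H$ are immediate.

If $T$ is also bounded on $L^2$, then $\widetilde T$ agrees with $T$ on
$\mathcal S^m\cap\AW$. The proof of \cite[Proposition 6.5(ii)]{b3} applies, since it
uses only the formula defining $\widetilde T$. So the second part of
\cite[Theorem 6.18]{b3} is recovered as well.
\end{remark}

Computing the polygon in special cases gives the following.

\begin{corollary}\label{cor}
In each case below, all operators of the class are bounded on $\AW$ if and only if
$G\ge\lfloor s_2\rfloor$, $H\ge\lfloor s_1'\rfloor$, and the stated condition holds.
\begin{enumerate}[\rm(i)]
\item For $\mathscr A=\{(0,0),(E,0)\}$: $E>s_2$ and $s_1'<0$.
\item For $\mathscr A=\{(0,0),(0,F)\}$: $F>s_1'$ and $s_2<0$.
\item For $\mathscr A=\{(0,0),(E,0),(0,F)\}$ with $E,F>0$:
$$\frac{(s_i)_+}E+\frac{(s_i')_+}F<1\quad\text{for }i=1,2.$$
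\item For $\CZO^1(E,F,G,H)$ with $F\ge E>0$: $E>s_2$ and $F>\max\{s_1',J^*-n\}$.
\end{enumerate}
\end{corollary}

\begin{remark}
When $s_1'<0$, part (i) removes from \eqref{old} all smoothness in $y$ and all mixed
smoothness. When $s_2<0$, part (ii) removes all smoothness in $x$ and the condition
$T(1)=0$. For unweighted Besov spaces with $p,q\ge1$ and $0<s<1$, sufficiency in (i)
goes back to \cite{le}.

When $\tau=0$, only $Z_1=(s,J-n-s)$ matters, so the answer is the same for all
$W\in A_p$. For $0<s<J-n$, the theorems of \cite{ftw,tor,b3} assume estimates on
mixed derivatives or differences of the kernel. Part (iii) shows that separate
conditions in $x$ and $y$ suffice exactly when
$$\frac sE+\frac{J-n-s}F<1.$$
In particular, the mixed estimates cannot simply be dropped when $E$ and $F$ are
close to the thresholds in \eqref{old}.
\end{remark}

\begin{remark}
Part (iv) and Theorem \ref{AD} replace $\widetilde J$ by $J^*$. Even for the best
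value $d=d_W$, one has $J^*<\widetilde J$ whenever $J_\tau>n$ and $s_2>s_1$.
For example, for $\dot B^{s,2}_{1/2,q}(|x|^{-d})$ with $q<\infty$ and $0<d<n$,
$$\widetilde J=2n+2d,\qquad J^*=\max\{2n,\ n+2d\}.$$
On the other hand, for $\tau=0$ Theorem \ref{AD} shows that the Frazier--Jawerth
conditions $D>J$, $E>\frac n2+s$, and $F>J-\frac n2-s$ are necessary for all $p$ and
$q$. This includes the range $q<\min\{1,p\}$ left open in \cite{b2}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{b1} F. Bu, T. Hyt\"onen, D. Yang and W. Yuan, Matrix-weighted Besov-type and
Triebel--Lizorkin-type spaces I: $A_p$-dimensions of matrix weights and
$\varphi$-transform characterizations, Math. Ann. 391 (2025).

\bibitem{b2} F. Bu, T. Hyt\"onen, D. Yang and W. Yuan, Matrix-weighted Besov-type and
Triebel--Lizorkin-type spaces II: Sharp boundedness of almost diagonal operators,
arXiv:2312.13548.

\bibitem{b3} F. Bu, T. Hyt\"onen, D. Yang and W. Yuan, Matrix-weighted Besov-type and
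Triebel--Lizorkin-type spaces III: Characterizations of molecules and wavelets, trace
theorems, and boundedness of pseudo-differential operators and Calder\'on--Zygmund
operators, arXiv:2312.13549.

\bibitem{b4} F. Bu, T. Hyt\"onen, D. Yang and W. Yuan, Besov--Triebel--Lizorkin-type
spaces with matrix $A_\infty$ weights, arXiv:2501.03050.

\bibitem{cho} L. Chaffee, J. Hart and L. Oliveira, Analysis of hyper-singular,
fractional, and order-zero singular integral operators, arXiv:1801.04285.

\bibitem{cs} M. Christ and A. Seeger, Necessary conditions for vector-valued operator
inequalities in harmonic analysis, Proc. London Math. Soc. 93 (2006), 447--473.

\bibitem{dj} G. David and J.-L. Journ\'e, A boundedness criterion for generalized
Calder\'on--Zygmund operators, Ann. of Math. 120 (1984), 371--397.

\bibitem{fj} M. Frazier and B. Jawerth, A discrete transform and decompositions of
distribution spaces, J. Funct. Anal. 93 (1990), 34--170.

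\bibitem{fr} M. Frazier and S. Roudenko, Littlewood--Paley theory for matrix-weighted
function spaces, Math. Ann. 380 (2021), 487--537.

\bibitem{ftw} M. Frazier, R. Torres and G. Weiss, The boundedness of
Calder\'on--Zygmund operators on the spaces $\dot F^{\alpha,q}_p$,
Rev. Mat. Iberoamericana 4 (1988), 41--72.

\bibitem{hh} Y.-S. Han and S. Hofmann, $T1$ theorems for Besov and Triebel--Lizorkin
spaces, Trans. Amer. Math. Soc. 337 (1993), 839--853.

\bibitem{hms} D. D. Haroske, S. D. Moura and L. Skrzypczak, Smoothness Morrey spaces
of regular distributions, and some unboundedness property, Nonlinear Anal. 139
(2016), 218--244.

\bibitem{hy} T. Hyt\"onen, The sharp weighted bound for general Calder\'on--Zygmund
operators, Ann. of Math. 175 (2012), 1473--1506.

\bibitem{hlyy} T. Hyt\"onen, Y. Li, D. Yang and W. Yuan, Real-variable theory of
function spaces with operator-valued $A_p$ weights in Banach spaces, arXiv:2604.18303.

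\bibitem{le} P.-G. Lemari\'e, Continuit\'e sur les espaces de Besov des op\'erateurs
d\'efinis par des int\'egrales singuli\`eres, Ann. Inst. Fourier 35 (1985), no. 4,
175--187.

\bibitem{me} M. Meyer, Une classe d'espaces fonctionnels de type BMO. Application aux
int\'egrales singuli\`eres, Ark. Mat. 27 (1989), 305--318.

\bibitem{ro} S. Roudenko, Matrix-weighted Besov spaces, Trans. Amer. Math. Soc. 355
(2003), 273--314.

\bibitem{tor} R. H. Torres, Boundedness results for operators with singular kernels
on distribution spaces, Mem. Amer. Math. Soc. 90 (1991), no. 442.

\bibitem{yyz} D. Yang, W. Yuan and M. Zhang, Matrix-weighted
Besov--Triebel--Lizorkin spaces of optimal scale: Boundedness of pseudo-differential,
trace, and Calder\'on--Zygmund operators, arXiv:2504.19060.

\bibitem{zy} A. Zygmund, Trigonometric Series, Vol. I, 2nd ed., Cambridge University
Press, 1959.

\end{thebibliography}

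\end{document}
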